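\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\cg}{cg}
\DeclareMathOperator{\ord}{ord}
\newcommand{\neu}[1]{\par\medskip\refstepcounter{subsection}\label{#1}%
  \textbf{(\thesubsection)}\quad\ignorespaces}
\newcommand{\zitat}[1]{\textup{(\ref{#1})}}
\newcommand{\ende}{\hspace*{\fill}$\Box$\par}

\title{\bf Cotangent cohomology of rational surface singularities
via blown-up hyperplane sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Altmann and Stevens proved that, for a rational surface singularity $Y$,
the multiplicity determines the number of generators of $T^n_Y$ for
$n\geq2$, and that this number equals $\dim T^n_Y$ for $n\geq3$ if the
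projectivised tangent cone has only hypersurface singularities.
We give a short proof which uses neither toric geometry nor deformation
theory. It also yields their Poincar\'e series, including the
multigraded one for the cone over the rational normal curve.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The modules $T^1_Y$ and $T^2_Y$ of deformation theory belong to an
infinite sequence, the cotangent cohomology $T^n_Y$ of the singularity
$Y$. Its higher terms vanish for complete intersections and are
otherwise hard to compute. For rational surface singularities, Altmann
and Stevens \cite{AS} expressed the number of generators of every
$T^n_Y$, $n\geq2$, in terms of the multiplicity; the case $n=2$ is due
to Behnke and Christophersen \cite{BC}. Altmann and Stevens also showed
that the maximal ideal annihilates $T^n_Y$ for $n\geq 3$ when the
projectivised tangent cone has only hypersurface singularities. We
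reprove both statements, see Theorems \zitat{generators} and
\zitat{dimension}.

The proof in \cite{AS} first treats the cone over the rational normal
curve, starting from the toric description of its cohomology in
\cite{AQ}. The answer is then carried over to partition curves and
compared with a second calculation, which starts from the fat point.
This requires the results of \cite{BC} on general hyperplane sections
and on dimensions of smoothing components. The annihilation statement
needs in addition the degeneration to the tangent cone and
semicontinuity. Later Stevens \cite{St}, following Christophersen and
Gustavsen \cite{CG}, found $\dim T^n_Y$, $n\geq3$, for all rational
surface singularities; he takes the number of generators from \cite{AS}.

The present proof consists of three observations.
\begin{itemize}
\item[(i)]
A curve of minimal multiplicity and its blow-up have the same Harrison
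cocycles, up to a power of a parameter. This gives the cohomology of a
hyperplane section directly, and with it a recursion for the number of
generators of $T^n_Y$.
\item[(ii)]
The initial value of the recursion is read off from the change of the
discriminant under this blow-up.
\item[(iii)]
Applied to all members of a pencil of hyperplane sections, (i) reduces
the annihilation statement to the fact that a binary form of positive
degree has a zero.
\end{itemize}
We keep from \cite{AS} the use of the Harrison complex over a Noether
normalisation and the short Lemma \zitat{curve}, and from \cite{BC} the
exact sequence of a hyperplane section together with its use for
counting generators. All this is proved again below. That blowing up
rescales the Harrison differential was noticed, on the surface, in
\cite[(3.2)]{St}, after a similar comparison for $n\leq2$ in \cite{CG}.
What we add in (i) is to do this on the curve, where the blow-up is
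finite and its ring is, as a module, just the maximal ideal. About a
rational singularity we use only that it has minimal multiplicity
and that its blow-up is normal.

Section 2 fixes the standard facts on Harrison cohomology. Section 3
treats curves, and Section 4 contains the two theorems. There we also
point out that the assertion in \cite{AS} about \emph{all} quotient
singularities has to be restricted, see \zitat{quotient}. Section 5,
which is not needed for the theorems, recovers the multigraded series of
the cone.

\textbf{Notation:}
Singularities are complex analytic germs. For a module $M$ over a local
ring with maximal ideal $\m$, the number of generators is
$\cg M=\dim M/\m M$. The multiplicity is $d=m+1$. We assume $d\geq3$,
since otherwise $Y$ is a hypersurface and $T^n_Y=0$ for $n\geq2$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Harrison cohomology of finite algebras}

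\neu{complex}
Let $S$ be a $\C$-algebra and $A$ a commutative $S$-algebra which is
free as a module, with basis $1,z_1,\dots,z_m$. For $n\geq0$ let
$C^n(A/S)$ consist of the $S$-linear maps
$\varphi\colon A^{\otimes(n+1)}\to A$ which vanish as soon as one
argument is $1$, and which vanish on the signed shuffle products of
$a_0\otimes\dots\otimes a_{p-1}$ with $a_p\otimes\dots\otimes a_n$ for
$1\leq p\leq n$. With the $A$-linear differential
\begin{multline*}
(\delta\varphi)(a_0,\dots,a_{n+1})=a_0\,\varphi(a_1,\dots,a_{n+1})\\
+\sum_{i=1}^{n+1}(-1)^i\varphi(a_0,\dots,a_{i-1}a_i,\dots,a_{n+1})
+(-1)^n a_{n+1}\,\varphi(a_0,\dots,a_n)
\end{multline*}
this is the reduced Harrison complex, shifted by one.

A cochain is given by its values on tuples of the $z_i$, and the
shuffle conditions are linear equations with integer coefficients in
these values. So, if $V$ is the $\C$-vector space with basis
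$z_1,\dots,z_m$ and $L_k\subset(V^*)^{\otimes k}$ is the space of forms
vanishing on shuffle products, then
\[
C^n(A/S)=L_{n+1}\otimes_\C A\,.
\]
In particular the complex commutes with any base change, and for an
ideal $I\subset A$ the submodule $I\,C^n(A/S)$ consists of the cochains
with values in $I$. We put
\[
c_k:=\dim L_k\,,\qquad Q(t):=\sum_{k\geq1}c_k\,t^k .
\]
We need only that $c_1=m$ and that the $c_k$ depend on $m$ alone. Their
values are classical: $\bigoplus L_k$ is the free graded Lie algebra on
$m$ odd generators, and
$c_k=\frac1k\sum_{e|k}(-1)^{k+k/e}\mu(e)\,m^{k/e}$, where $\mu$ is the
M\"obius function \cite{Ree,SS}.

\neu{facts}
As $A$ is flat over $S$ and the characteristic is zero, the $n$-th
cohomology of $C^\bullet(A/S)$ is the cotangent cohomology
$T^n(A/S):=T^n(A/S,A)$. For this and for the following basic
properties see \cite{Qu,Lo}, and \cite{Pa} for analytic algebras.
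\begin{itemize}
\item
If $A$ is \'etale over $S$, then $T^n(A/S)=0$ for all $n\geq0$.
\item
If $S$ is a regular analytic local ring and $n\geq2$, then $T^n(A/S)$ is
the absolute cotangent cohomology of $A$, by the Zariski--Jacobi
sequence. It vanishes if $A$ is locally a complete intersection, and it
has finite dimension if $A$ has isolated singularities.
\end{itemize}

\neu{disc}
The discriminant $\Delta(A/S)\in S$ is the determinant of the trace form
in a basis of $A$. It commutes with base change, and a change of basis
multiplies it by the square of the determinant of that change. We use
Dedekind's formula for tame ramification in the following form.

\textbf{Lemma:}
\emph{If $S$ is a discrete valuation ring and $A$ is regular, then the
$S$-module $T^1(A/S)$ has length $\ord\Delta(A/S)$.}

\textbf{Proof:}
We may complete $S$ and make its residue field algebraically closed;
this changes neither number and keeps $A$ regular. Now $A$ is a product
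of rings $S[\xi]/(\xi^e-\pi)$, with $\pi$ a uniformiser of $S$. Such a
factor has $T^1=S[\xi]/(\xi^e-\pi,\,e\xi^{e-1})$, and its discriminant
is a unit times $\pi^{e-1}$. So it contributes $e-1$ to both numbers.
\ende

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Curves of minimal multiplicity}

\neu{curve}
Let $S=\C\{x\}$, and let $R$ be an $S$-algebra with basis
$1,z_1,\dots,z_m$ such that
\begin{equation}\label{curvetable}
z_iz_j\in x^2S+xS\,z_1+\dots+xS\,z_m\qquad\text{for all }i,j.
\end{equation}
It need not be reduced. The ring $R$ is local with maximal ideal
$\m=Sx\oplus\bigoplus Sz_i$, and $R/xR=\C\oplus V$ with $V^2=0$.
Dividing \eqref{curvetable} by $x^2$ shows that
\[
R':=x^{-1}\m=S\oplus\bigoplus_i S\,\frac{z_i}{x}
\]
is a subring of $R[1/x]$. It is the blow-up of $R$. We write
$C^n\supset Z^n\supset B^n$ for the cochains, cocycles and coboundaries
of $R/S$, and $C'^n\supset Z'^n\supset B'^n$ for those of $R'/S$.

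\textbf{Lemma:} (cf.\ \cite[(3.4)]{AS})
\emph{$Z^n\subset\m\,C^n$ for all $n\geq0$.}

\textbf{Proof:}
Let $\varphi\in Z^n$. Given $i_0,\dots,i_n$, take $k\neq i_n$, which is
possible as $m\geq2$. Modulo $x$, the equation
$(\delta\varphi)(z_k,z_{i_0},\dots,z_{i_n})=0$ becomes
\[
z_k\,\varphi(z_{i_0},\dots,z_{i_n})
\pm z_{i_n}\,\varphi(z_k,z_{i_0},\dots,z_{i_{n-1}})=0
\quad\text{in }V.
\]
The coefficient of $z_k$ is the class of
$\varphi(z_{i_0},\dots,z_{i_n})$ in $R/\m$.
\ende

\neu{rescale}
Put $h_n:=d\,(c_n-c_{n-1}+\dots\pm c_1)-c_n$. Thus $h_1=m^2$ and
$\sum_{n\geq1}h_nt^n=\frac{m-t}{1+t}\,Q(t)$.

\textbf{Proposition:}
{\em Let $n\geq1$.
\begin{itemize}
\item[\rm(a)] If $T^n(R'/S)=0$, then $\m\,T^n(R/S)=0$.
\item[\rm(b)] If $R$ is reduced, then
$\dim T^n(R/S)=h_n+\dim T^n(R'/S)$.
\end{itemize}}

\textbf{Proof:}
Both $C^\bullet$ and $C'^\bullet$ are subcomplexes of the Harrison
complex of $R[1/x]=R'[1/x]$ over $S[1/x]$. An $n$-cochain of the latter
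lies in $C'^n$ exactly when its values on $(n+1)$-tuples of the $z_i/x$
lie in $R'$, that is, when its values on tuples of the $z_i$ lie in
$x^{n+1}R'=x^n\m$. Hence
\[
C'^n=x^n\m\,C^n\qquad(n\geq0).
\]
This gives $B'^n=x^{n-1}\m B^n$ and, by the lemma, $Z'^n=x^nZ^n$.
Multiplication by $x^n$ is therefore an isomorphism of $R$-modules
\begin{equation}\label{key}
Z^n/\m B^n\;\cong\;Z'^n/xB'^n .
\end{equation}

(a) If $B'^n=Z'^n$, then the right side is annihilated by $xR'=\m$. The
module $T^n(R/S)=Z^n/B^n$ is a quotient of the left side.

(b) By the lemma $\delta$ induces an isomorphism
$C^{n-1}/\m C^{n-1}\to B^n/\m B^n$. So the left side of \eqref{key} has
dimension $\dim T^n(R/S)+c_n$. The right side has dimension
$\dim T^n(R'/S)+\operatorname{rank}_SB'^n$. As $R$ is reduced, $R[1/x]$
is \'etale over the field $S[1/x]$, so $C'^\bullet[1/x]$ is exact. Since
$C'^k$ has rank $d\,c_{k+1}$ over $S$, the rank of $B'^n$ is
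$d\,(c_n-c_{n-1}+\dots\pm c_1)$.
\ende

\textbf{Example:}
The partition curve $H$ of type $d=d_1+\dots+d_r$ has the ring
$\C+xR'$, where $R'=\prod\C\{\xi_j\}$ and
$x=(\xi_1^{d_1},\dots,\xi_r^{d_r})$. Here $R'$ is smooth. So for $n\geq2$
we get $\m T^n_H=0$ and $\dim T^n_H=h_n$, which is Theorem (5.2) of
\cite{AS}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A pencil of hyperplane sections}

\neu{pencil}
Let $Y$ be a rational surface singularity of multiplicity $d$, with
local ring $(A,\m)$. It is normal, hence Cohen--Macaulay. Its embedding
dimension is $d+1$ (Artin \cite{Ar}), and the blow-up $\widehat Y$ of
$\m$ is normal (Tjurina \cite{Tj}). The projectivised tangent cone is the
exceptional Cartier divisor $E\subset\widehat Y$.

For general $x,y\in\m$ the ring $A$ is free of rank $d$ over
$P=\C\{x,y\}$. Complete $x,y$ by $z_1,\dots,z_m$ to a basis of $\m/\m^2$.
Then $1,z_1,\dots,z_m$ is a basis of $A/(x,y)$, hence of $A$ over $P$.
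Since $z_iz_j\in\m^2$, its expansion in this basis has no constant or
linear terms:
\begin{equation}\label{table}
z_iz_j\in\m_P^2+\m_Pz_1+\dots+\m_Pz_m\,.
\end{equation}
In particular $\m^2=(x,y)\,\m$, so $(x:y)$ is a morphism
$\widehat Y\to\PP^1$.

Let $f$ be \emph{any} non-zero element of $\C x+\C y$, and put $S=P/fP$
and $R=A/fA$. After a linear change of $x,y$ we have $f=y$, and
\eqref{table} shows that $R$ is a curve as in \zitat{curve}. It also
shows that the chart $A[\m/x]$ of $\widehat Y$ is the free
$P[y/x]$-module with basis $1,z_1/x,\dots,z_m/x$. Therefore
\[
R'=A[\m/x]\big/(y/x)
\]
is the ring of the fibre of $\widehat Y\to\PP^1$ belonging to $f$, at
the points where this fibre meets $E$. This has two consequences.
\begin{itemize}
\item[(a)]
\emph{For general $f$ the ring $R'$ is smooth, and so $R\subset R'$ is
reduced.} This is Bertini's theorem, as the normal surface $\widehat Y$
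has only finitely many singular points.
\item[(b)]
\emph{If $E$ is locally a complete intersection, then so is $R'$ for
every $f$.} Indeed, a local ring is a complete intersection if and only
if its quotient by a non-zero-divisor is one. So the property passes
from $E$ to $\widehat Y$ and from there to $R'$.
\end{itemize}

Write $T^n:=T^n(A/P)$. For $n\geq2$ this is the finite-dimensional
module $T^n_Y$. Multiplication by $f$ is injective on $C^\bullet(A/P)$
with cokernel $C^\bullet(R/S)$. Thus we have exact sequences of
$A$-modules
\begin{equation}\label{sequence}
0\longrightarrow T^n/fT^n\longrightarrow T^n(R/S)\longrightarrow
\ker\bigl(f\colon T^{n+1}\to T^{n+1}\bigr)\longrightarrow0\,.
\end{equation}

\neu{initial}
For $n=1$ the first term of this sequence is measured by the
discriminant.

\textbf{Lemma:}
\emph{If $R'$ is smooth, then $\dim T^1/fT^1=2m+\dim T^1(R'/S)$.}

\textbf{Proof:}
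The $1$-cocycles of $A/P$ form a free $P$-module, because they are the
kernel of a map of free modules and $P$ has global dimension two. As $A$
is generically \'etale over $P$, the map $\delta$ from $C^0(A/P)$ to
this module is given by a square matrix with determinant $D\neq0$. Its
cokernel is $T^1$.

Let $\p\subset P$ be a prime of height one. Then $A_\p$ is regular, as
$A$ is normal, and Lemma \zitat{disc} gives
$\ord_\p D=\operatorname{length}T^1_\p=\ord_\p\Delta(A/P)$. Hence
$D$ is a unit times $\Delta(A/P)$. Reducing the matrix modulo $f=y$ we
find $\dim T^1/fT^1=\ord_x\Delta(R/S)$. Comparison of the bases $1,z_i$
and $1,z_i/x$ yields $\Delta(R/S)=x^{2m}\Delta(R'/S)$. Now apply Lemma
\zitat{disc} to $R'$.
\ende

\neu{generators}
\textbf{Theorem:}
{\em For every rational surface singularity $Y$ of multiplicity $d$,
\[
\sum_{n\geq2}\cg T^n_Y\cdot t^n\;=\;
\frac{(d-1)\,t-t^2}{(1+t)^2}\;Q(t)\;-\;\frac{2(d-1)\,t^2}{1+t}\,.
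\]
In particular, for each $n\geq2$ the number of generators of $T^n_Y$
depends only on $d$.}

\textbf{Proof:}
Take $f$ general, so that $R'$ is smooth. For $n\geq2$, Proposition
\zitat{rescale} says that $T^n(R/S)$ is annihilated by $\m$ and has
dimension $h_n$. By \eqref{sequence}, $\m$ annihilates $T^n/fT^n$, that
is, $fT^n=\m T^n$. So the cokernel of $f$ on $T^n$, and hence also its
kernel, has dimension $\cg T^n$. Taking dimensions in \eqref{sequence}
gives
\[
\cg T^n+\cg T^{n+1}=h_n\qquad(n\geq2).
\]
For $n=1$ it gives, by Proposition \zitat{rescale}(b) and Lemma
\zitat{initial},
\[
\cg T^2=h_1-2m=(d-1)(d-3)\,.
\]
Together these equations say that
$(1+\frac1t)\sum_{n\geq2}\cg T^n\cdot t^n=\frac{m-t}{1+t}\,Q(t)-2mt$.
\ende

\neu{dimension}
\textbf{Theorem:}
\emph{Suppose that the projectivised tangent cone of the rational surface
singularity $Y$ is locally a complete intersection, for instance that it
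has only hypersurface singularities. Then $\m T^n_Y=0$, and so
$\dim T^n_Y=\cg T^n_Y$, for all $n\geq3$.}

\textbf{Proof:}
Let $N\subset T^n$ be the submodule of elements annihilated by $\m$, and
let $f=\lambda x+\nu y$ be non-zero. By \zitat{pencil}(b) and Proposition
\zitat{rescale}(a), the ideal $\m$ annihilates both $T^n(R/S)$ and
$T^{n-1}(R/S)$. The sequences \eqref{sequence} for $n$ and $n-1$ show
that multiplication by $f$ on $T^n$ has image $\m T^n$ and kernel $N$.
Hence
\[
\lambda x+\nu y\colon\;T^n/N\longrightarrow\m T^n
\]
is bijective for all $(\lambda,\nu)\neq(0,0)$. Its determinant is a form
of degree $\dim\m T^n$ in $\lambda,\nu$ without a zero on $\PP^1$. So
this degree is $0$.
\ende

\neu{quotient}
The hypothesis of the last theorem holds whenever $\widehat Y$ has at
most double points. This is easy to test, because $\widehat Y$ arises
from the minimal resolution by contracting the curves that have
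intersection number zero with the fundamental cycle \cite{Tj}. For a
cyclic quotient singularity these are chains of $(-2)$-curves.

For quotient singularities one has moreover $\dim T^2_Y=(d-1)(d-3)$.
This is \cite[Theorem 5.1.1(3)]{BC}, which is also the source for $n=2$
in \cite{AS}. With it the two theorems give the whole Poincar\'e series.

\textbf{Corollary:}
{\em For a quotient singularity whose blow-up has at most double points,
for instance a cyclic one,
\[
\sum_{n\geq1}\dim T^n_Y\cdot t^n=\dim T^1_Y\cdot t+
\frac{(d-1)\,t-t^2}{(1+t)^2}\;Q(t)-\frac{2(d-1)\,t^2}{1+t}\,.
\]}

\textbf{Remark:}
The corollary in \cite[(5.3)]{AS} has no condition on the blow-up, but
it is false in that generality. Let the resolution graph of $Y$ consist
of a $(-3)$-curve met by three disjoint $(-2)$-curves. This is a dihedral
quotient singularity \cite{Br} of multiplicity $3$. Its fundamental cycle
is reduced and has intersection number zero with the central curve only,
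so $\widehat Y$ has one singular point, the cone over the twisted cubic.
For $d=3$ we have $(c_1,c_2,c_3)=(2,3,2)$ and hence $\cg T^4=1$. The cone
therefore has $\dim T^4=1$. But the formula
$\dim T^n_Y=\cg T^n_Y+\dim T^n_{\widehat Y}$ for $n\geq3$, proved in
\cite[(3.5)]{St}, gives $\dim T^4_Y=2$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The multigraded series of the cone}

\neu{cone}
Let $Y$ be the cone over the rational normal curve of degree $d$. We now
use graded rings, which is harmless by flat base change. Thus $A$ is
generated by $z_i=x\xi^i$, $0\leq i\leq d$, with $x=z_0$ and $y=z_d$. We
give $z_i$ the bidegree $(i,1)$; the word degree refers to the second
entry. For a bigraded module $M$ put
$[M]:=\sum\dim M_{(-i,-k)}\,s^it^k$. We abbreviate
\begin{gather*}
u=t,\qquad v=s^dt,\qquad w=(s+\dots+s^{d-1})\,t,\qquad
\widetilde Q(s,t)=\sum_{k\geq1}[L_k],\\
\alpha=(s^2+\dots+s^d)\,t,\qquad \beta=(1+\dots+s^{d-2})\,t .
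\end{gather*}

\textbf{Lemma:}
{\em For $n\geq2$ the module $T^n$ is concentrated in degree $-n$.
Moreover
\[
[T^1]=\alpha\sum_{k\geq0}u^{-k}+\beta\sum_{k\geq0}v^{-k}
\qquad\text{and}\qquad [T^1_Y]=\alpha+\beta-u-v\,.
\]}

\textbf{Proof:}
Take $f=x-y$. Then $R'=S[\xi]/(\xi^d-1)$ is \'etale over $S$. For
$n\geq1$, Proposition \zitat{rescale}(a) makes $T^n(R/S)$ a quotient of
$Z^n/xZ^n$. By Lemma \zitat{curve} the latter embeds in
$\m C^n/xC^n=L_{n+1}\otimes V$, which has degree $-n$. So
\eqref{sequence} shows that $T^n$ is generated in degree $-n$. The
surjection in \eqref{sequence} lowers degrees by one, so for $n\geq2$
the kernel of $f$ on $T^n$ also lies in degree $-n$. This kernel contains
the part of top degree (an argument from \cite[(5.3)]{AS}), which proves
the first claim.

Being the cokernel of an injective map of free $P$-modules, $T^1$ has
positive depth and embeds in $M:=T^1[1/x]\oplus T^1[1/y]$. From
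$A[1/x]=P[1/x][\xi]/(y-x\xi^d)$ we get
\[
T^1[1/x]=\C[x^{\pm1},\xi]/(\xi^{d-1})\cdot\partial_y\,.
\]
Here $\partial_x,\partial_y\in T^1$ are the images of the partial
derivatives of $P$ in the Zariski--Jacobi sequence, and $\partial_x$
vanishes in $T^1[1/x]$. The other summand is symmetric. So $M$ has
dimension $2m$ in each degree, and $f$ is bijective on it. By Lemma
\zitat{initial}, $T^1$ has dimension $2m$ in its lowest degree $-1$.
Hence $T^1$ is the whole part of $M$ of degree $\geq-1$, which gives
$[T^1]$. Finally $T^1_Y=T^1/(A\partial_x+A\partial_y)$, and this
submodule is spanned by $\partial_x$, $\partial_y$ and all elements of
degree $\geq0$.
\ende

\neu{series}
An Euler characteristic now gives the formula of \cite[(4.5)]{AS}.

\textbf{Theorem:}
{\em For the cone over the rational normal curve of degree $d$,
\[
\sum_{n\geq1}[T^n_Y]=
\frac{(w-uv)\,\bigl(\widetilde Q(s,t)+u+v+2\bigr)}{(1+u)(1+v)}
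-\frac{st}{1+u}-\frac{s^{d-1}t}{1+v}\,.
\]}

\textbf{Proof:}
Modulo $(x,y)$ the complex $C^\bullet(A/P)$ has the terms
$L_{n+1}\otimes(\C\oplus V)$, and $[V]=w/uv$. The long exact sequences
for dividing by $y$ and then by $x$ give
\[
(1-u^{-1})(1-v^{-1})\sum_{n\geq0}(-1)^n[T^n]
=-\Bigl(1+\frac w{uv}\Bigr)\,\widetilde Q(s,-t)\,;
\]
by the lemma all sums are finite in each degree. Insert $T^0=0$ and the
value of $[T^1]$, multiply by $uv$, and replace $t$ by $-t$. The result
is
\[
(1+u)(1+v)\sum_{n\geq2}[T^n_Y]
=(w-uv)\,\widetilde Q(s,t)-\alpha u\,(1+v)-\beta v\,(1+u)\,.
\]
It remains to divide by $(1+u)(1+v)$, add $[T^1_Y]$, and substitute
$\alpha=w+v-st$ and $\beta=w+u-s^{d-1}t$.
\ende

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
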